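# Scattering length and effective range without rotational symmetry in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain necessary and sufficient conditions for the existence of a scattering length and of an effective range in two dimensions, within classes of potentials larger by one power of the logarithm than those of Khuri, Martin, Richard and Wu. No rotational symmetry is assumed, and zero-energy resonances and bound states are allowed. In three dimensions, the conditions known for central potentials are shown to suffice without symmetry.

## I. Introduction

In 2008, Khuri, Martin, Richard and Wu [1] sharpened the universal law of [2] for a central potential in two dimensions (2D). Apart from an exceptional case, they proved that the S-wave phase shift obeys
$$\cot\delta=\frac2\pi\Big[\ln\frac{ka}2+\gamma\Big]+o(1),\qquad k\to0,\tag{1.1}$$
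if $V$ is not too singular at the origin and
$$\int|V|\ln^2(2+|x|)\,d^2x<\infty .\tag{1.2}$$
Here $a$ is the scattering length and $\gamma$ is Euler's constant. For the effective-range formula
$$\cot\delta=\frac2\pi\Big[\ln\frac{ka}2+\gamma+\frac12r_0k^2\Big]+o(k^2),\tag{1.3}$$
studied earlier in [3], they found the condition
$$\int|V|\,|x|^2\ln^2(2+|x|)\,d^2x<\infty .\tag{1.4}$$
They conjectured that the existence of the scattering length, in 2D or in three dimensions (3D), does not depend on rotational symmetry.

For non-central potentials, two kinds of results are known to us. Under (1.2), the leading term $1/\ln k$ of the amplitude was obtained in [4], but that term does not involve $a$. Much finer expansions, which include resonances and bound states at zero energy, exist for rapidly decreasing potentials [5–7] and for compact support [8, 9]. The recent work [10], for example, assumes a decrease faster than $|x|^{-8}$ when there is a P-wave resonance or a zero-energy bound state. The corresponding 3D theory is in [11, 12]. Logarithmic weights occur in two neighboring problems. For $V\ge0$, (1.2) is equivalent to the finiteness of the scattering length defined at zero energy [13], and weakly coupled bound states are treated in [14].

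We prove the conjecture of [1], and we also weaken the hypotheses for central potentials. Besides a local condition, we assume only
$$\int|V|\ln(2+|x|)\,d^2x<\infty .\tag{1.5}$$
There are then two possibilities. If some zero-energy solution tends to 1 at infinity, (1.1) fails. Otherwise there is a zero-energy solution $\phi\sim\ln|x|$, and (1.1) holds with $a$ replaced by $a(k)$, where
$$\ln a(k)=\frac{\int V\phi\,\ln|x|\,J_0^2(k|x|)\,d^2x-2\pi\phi(0)}{\int V\phi\,J_0^2(k|x|)\,d^2x}.\tag{1.6}$$
The scattering length exists precisely when this expression converges. A similar criterion holds for the effective range, with one logarithm removed from (1.4).

We do not expand the resolvent. We prove a single bound on it, and combine that bound with Schwinger's variational identity [15] and the trial function $\phi(x)J_0(k|x|)$.

Section II fixes the notation and treats a soluble example. Section III describes the zero-energy solutions. The scattering length, the full amplitude and the effective range in 2D occupy Secs. IV, V and VI, and Sec. VII deals with 3D. Two appendices contain the estimates.

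## II. The amplitude, and the case of a hard disc

Until Sec. VII, $V$ is real and satisfies (1.5) and Kato's condition
$$\lim_{\eta\to0}\ \sup_x\int_{|x-y|<\eta}|V(y)|\ln^-|x-y|\,d^2y=0,\tag{2.1}$$
where $\ln^\pm r=\max(\pm\ln r,0)$. The central potentials of [1] satisfy (2.1) by dominated convergence, since the mean of $\ln^-|x-y|$ over $|y|=r$ is at most $C(1+\ln^-r)$. Those of [4] satisfy it by the rearrangement inequality.

Throughout, $k>0$ is small and constants $C$ do not depend on it. We write
$$L=\ln\frac1k,\quad \Lambda=-\ln\frac k2-\gamma+\frac{i\pi}2,\quad \ell(x)=\ln^+|x|,\quad w=1+\ell,\quad J(x)=J_0(k|x|).$$
Let $d\nu=V\,d^2x/2\pi$ and $\mu=|\nu|$. The norm of $L^2(\mu)$ is $\|\cdot\|$, and
$$\langle f,g\rangle=\int fg\,d\nu,\qquad (K\star f)(x)=\int K(x,y)f(y)\,d\nu(y).$$
There is no complex conjugation, and a function of one variable acts through the kernel $K(x-y)$. By (1.5) and (2.1),
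$$\sup_x\int_{|y|\ge r}\big(w(y)+\ln^-|x-y|\big)\,d\mu(y)\quad\text{is finite and tends to }0\text{ as }r\to\infty.\tag{2.2}$$

We split the Green's function in two ways, which define $E$ and $R$:
$$G(x)=\frac{i\pi}2H_0^{(1)}(k|x|)=\Lambda-\ln|x|+E(x)=(\Lambda-\ln|x|)J(x)+R(x).\tag{2.3}$$
The Lippmann–Schwinger operator $Mf=f+G\star f$ is symmetric for $\langle\cdot,\cdot\rangle$. We shall see that it is invertible on $L^2(\mu)$ for small $k$. Put
$$t(u',u)=\langle u',M^{-1}u\rangle,\qquad T(\omega',\omega)=t(e^{-ik\omega'\cdot x},e^{ik\omega\cdot x}),\qquad |\omega|=|\omega'|=1.$$
This is the usual stationary amplitude, with $S=1-i\pi T$ for the normalized measure on the circle. Its mean over both directions is $t_0=t(J,J)$. We define $\delta$ from this mean, as is done in 3D in [12]:
$$e^{2i\delta}=1-i\pi t_0,\qquad\text{that is,}\qquad \frac\pi2(\cot\delta-i)=-\frac1{t_0}.\tag{2.4}$$
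For central $V$ this is the ordinary S-wave phase shift. In general it is complex.

If $u=Mf+\rho$ and $u'=Mf'+\rho'$, the symmetry of $M$ gives the variational identity
$$t(u',u)=\langle u',f\rangle+\langle f',\rho\rangle+t(\rho',\rho).\tag{2.5}$$

As a guide, take a hard disc of radius $a$. If it is centered at the origin, $1/t_0$ is the value of $G/J$ at $|x|=a$, namely $\Lambda-\ln a-k^2a^2/4+O(k^4)$. The other partial waves are $O(k^2)$. Moving the center to a point $d$ multiplies $T$ by $e^{ik(\omega-\omega')\cdot d}$, and hence $t_0$ by $J_0^2(k|d|)$, up to $O(k^4)$. Therefore
$$\frac\pi2(\cot\delta-i)=\Big(1+\frac{k^2|d|^2}2\Big)\Big(\ln\frac{ka}2+\gamma-\frac{i\pi}2\Big)+\frac{k^2a^2}4+o(k^2).\tag{2.6}$$
So (1.3) can be expected only for a suitable choice of origin.

## III. Zero-energy solutions in 2D

By a zero-energy solution we mean a continuous $f=O(w)$ with $\Delta f=Vf$ in the sense of distributions. We call $q=\langle1,f\rangle$ its charge. The solutions chosen below are real. The elementary inequality
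$$|\ell(x-y)-\ell(y)|\le\ln(1+|x|)\tag{3.1}$$
shows that the kernel $D_0(x,y)=\ell(x)+\ell(y)-\ln|x-y|$ obeys
$$\big|D_0(x,y)-\ln^-|x-y|\big|\le C\min(w(x),w(y)).\tag{3.2}$$

Write $D_0=\ln^+(\eta/|x-y|)+D^\eta$, and let $\mathcal C_w$ be the space of continuous functions with norm $\sup|f|/w$. By (2.1) and Schur's test, the norm of the first part tends to zero with $\eta$, on $\mathcal C_w$ and on $L^1(\mu)$, $L^2(\mu)$ and $L^\infty(\mu)$.

The kernel $D^\eta$ is continuous, is bounded by $C_\eta\min(w(x),w(y))$, and tends to $\ell(y)$ as $x\to\infty$. It is thus Hilbert–Schmidt on $L^2(\mu)$ and maps $L^1(\mu)$ into $\mathcal C_w$. Moreover $x\mapsto D^\eta(x,\cdot)$ is continuous from the compactified plane into $L^1(\mu)$. Hence $D^\eta$ is compact on $L^\infty(\mu)$ by the Arzelà–Ascoli theorem, and on $L^1(\mu)$ by duality.

It follows that
$$\mathcal M_0(f,\sigma)=\big(f+D_0\star f+\sigma,\ \langle1,f\rangle\big),\qquad\sigma\in\mathbb C,$$
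is the identity plus a compact operator, for $f$ in each of the three Lebesgue spaces. It is symmetric for the pairing $\langle f,f'\rangle+\sigma\sigma'$, so its null spaces in $L^1$ and $L^\infty$ have the same finite dimension. Since $L^\infty\subset L^2\subset L^1$, all three null spaces coincide.

The zero-energy solutions of charge $q$ correspond exactly to the $L^1$ solutions of
$$\mathcal M_0(f,\sigma)=q\,(\ell,1).\tag{3.3}$$
Indeed, for a zero-energy solution, the function $q\ell-D_0\star f=\int(\ln|x-y|-\ell(y))f\,d\nu$ is $O(w)$ and has Laplacian $Vf$. By Liouville's theorem it differs from $f$ by a constant. Conversely, an $L^1$ solution of (3.3) has a representative in $\mathcal C_w$ which satisfies the equation everywhere, as one sees by summing the Neumann series for the small part of $D_0$.

By (3.2), (2.2) and dominated convergence, $D_0\star f=o(w)$. Thus $f/\ell\to q$ at infinity. If $q=0$, then $f$ is bounded and
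$$f(x)=c+\int\ln|x-y|\,f\,d\nu=c+\int\ln\frac{|x-y|}{|x|}\,f\,d\nu,\qquad c=-\sigma-\langle\ell,f\rangle .\tag{3.4}$$
By (3.1) and (2.2), $f\to c$ at infinity. Now $-c$ is the pairing of $(f,\sigma)$ with $(\ell,1)$. The Fredholm alternative therefore says that exactly one of the following occurs.

* **Case (a).** There is a solution $\phi$ of charge 1, and all bounded solutions tend to 0.
* **Case (b).** There is a solution $\chi$ tending to 1 (an S-wave resonance), and all solutions have charge 0.

In either case, let $\mathcal N$ be the finite-dimensional space of solutions tending to 0. We claim that
$$|\psi(x)|\le\frac C{1+|x|},\qquad\psi\in\mathcal N.\tag{3.5}$$
Put $n(x)=\min(|x|,N)$. For $|x|\ge1$,
$$n(x)\,\Big|\ln\frac{|x-y|}{|x|}\Big|\le C\,n(y)\big(w(y)+\ln^-|x-y|\big).$$
When $|y|\le|x|/2$, this holds because the logarithm is at most $2|y|/|x|$ in modulus. Otherwise it follows from $n(x)\le2n(y)$ and (3.1). Insert this in (3.4), and split the integral at a radius where (2.2) is small. We obtain $\sup n|\psi|\le C'+\frac12\sup n|\psi|$, with $C'$ independent of $N$. Letting $N\to\infty$ proves (3.5).

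We can now define, on $\mathcal N$ at least, the dipole $d(f)=\langle x,f\rangle$ and the form
$$B(f,g)=\iint\big[F(x-y)-F(x)-F(y)\big]f(x)g(y)\,d\nu\,d\nu,\qquad F(x)=\tfrac14|x|^2(\ln|x|-1).$$
Let $\mathcal E$ be the subspace of $\mathcal N$ on which $d=0$. Appendix A shows that $B(\psi,\psi)=\int\psi^2\,d^2x/2\pi$ on $\mathcal E$. The elements of $\mathcal E$ are the zero-energy bound states, and the other elements of $\mathcal N$ are the P-wave resonances.

On the $B$-orthogonal complement of $\mathcal E$ in $\mathcal N$, we diagonalize $B$ and $|d|^2$ together. This gives a basis $\psi_1,\dots,\psi_p$, with $0\le p\le2$, and lengths $a_j>0$ such that
$$e_j=d(\psi_j)\ \text{ are orthonormal},\qquad B(\psi_i,\psi_j)=-\tfrac12\delta_{ij}\ln a_j .\tag{3.6}$$
We complete it by a $B$-orthonormal basis $\psi_j$, $j>p$, of $\mathcal E$.

Errors will be measured by
$$m(x)=\min\big(1,\sqrt{k|x|}\big),\qquad\epsilon=\int m\,d\mu\ \ge\ \|m\|^2 .$$
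If $|x|\le k^{-1/2}$ then $m\le k^{1/4}$, and otherwise $L\le2\ell$. So $\epsilon=o(L^{-s})$ whenever $\int w^s\,d\mu<\infty$. In particular $\epsilon=o(1/L)$.

In Appendix A we prove that, for $\psi,\psi'\in\mathcal N$,
$$|M\psi|\le Ck(m+\epsilon),\qquad\langle\psi,e^{ik\omega\cdot x}\rangle=ik\,\omega\cdot d(\psi)+O(k\epsilon),\qquad\langle\psi,J\rangle=O(k\epsilon),\tag{3.7}$$
$$\langle\psi,M\psi'\rangle=k^2\big[\tfrac12\Lambda\,d(\psi)\cdot d(\psi')+B(\psi,\psi')+o(1)\big],\tag{3.8}$$
and that in case (b)
$$(M\chi)(0)\to1,\qquad|M\chi-(M\chi)(0)|\le Cm .\tag{3.9}$$
In Appendix B we deduce that $M$ is invertible for small $k$, and that
$$|t(u',u)|\le C\,[u']\,[u],\qquad [u]=\|u\|+L^{1/2}|\langle\chi,u\rangle|+\sum_{j\le p}\frac{|\langle\psi_j,u\rangle|}{kL^{1/2}}+\sum_{j>p}\frac{|\langle\psi_j,u\rangle|}k .\tag{3.10}$$
The term containing $\chi$ is absent in case (a).

## IV. Existence of the scattering length in 2D

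Take $f=\phi J$ in case (a) and $f=\chi$ in case (b). Put $\beta=(Mf)(0)$ and $\rho=Mf-\beta J$. Then (2.5) reads
$$\beta^2t_0=\beta\langle f,J\rangle-Z,\qquad Z=\langle f,\rho\rangle-t(\rho,\rho).\tag{4.1}$$
For $\psi\in\mathcal N$, (3.7) gives
$$|\langle\psi,\rho\rangle|=|\langle M\psi,f\rangle-\beta\langle\psi,J\rangle|\le Ck\epsilon\,\big(\sup|f|+|\beta|\big).\tag{4.2}$$

In case (b), (3.9) gives $\beta\to1$ and $|\rho|\le Cm$. Hence $[\rho]^2=O(\epsilon)$. Also $\langle\chi,J\rangle=\langle\chi,J-1\rangle=O(\epsilon)$. Thus
$$t_0=O(\epsilon)=o(1/L),\tag{4.3}$$
and (1.1) is impossible.

We turn to case (a), and set
$$X_1(k)=\langle\phi,J^2\rangle,\qquad X_2(k)=\langle\phi,J^2\ln|x|\rangle .$$
Then (1.6) says that $\ln a(k)=(X_2-\phi(0))/X_1$. Since $w\le1+L+\ln^+(k|x|)$, we have $w|J|\le CL$, and so $|f|\le C\min(w,L)$. Dominated convergence gives $X_1\to1$ and $X_2=o(L)$. By (2.3),
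$$\beta=\phi(0)+\Lambda X_1-X_2+\langle\phi,JR\rangle .\tag{4.4}$$
The function $R$ is uniformly bounded and tends to zero pointwise. The last term is therefore $o(1)$, and $\beta/L\to1$.

Equation (3.3) can be written $\phi(x)=\phi(0)+\int\ln(|x-y|/|y|)\,\phi\,d\nu$. Consequently
$$\rho=K\star\phi,\qquad K(x,y)=J(x)\ln\frac{|x-y|}{|y|}+J(y)\big[G(x-y)-J(x)G(y)\big].\tag{4.5}$$
The advantage of our trial function is that all the large logarithms cancel in $K$. We show in Appendix A that *$K$ is bounded uniformly in $x,y,k$, and tends to zero pointwise as $k\to0$.*

Since $\phi\in L^1(\mu)$, the function $\rho$ has the same two properties. Hence $\|\rho\|\to0$ and $\langle f,\rho\rangle\to0$. The right side of (4.2) is $O(k\epsilon L)=o(k)$, so $[\rho]\to0$. By (3.10), $Z\to0$. Inverting (4.1) and using (4.4), we find
$$\frac1{t_0}=\Lambda-\ln a(k)+\frac{\langle\phi,JR\rangle}{X_1}+\frac Z{X_1^2}+O(|Z|^2)=\Lambda-\ln a(k)+o(1).\tag{4.6}$$

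If (1.2) holds, $X_2$ converges by dominated convergence. If (1.2) fails and $V$ has one sign outside a disc, then $|X_2|\to\infty$ by Fatou's lemma, because $\phi/\ell\to1$. We have proved the following.

**Theorem 1.** *Assume (1.5) and (2.1). If there is no S-wave resonance, then for any choice of $\phi$,*
$$\cot\delta=\frac2\pi\Big[\ln\frac{k\,a(k)}2+\gamma\Big]+o(1).$$
*The law (1.1) holds for some $a\in(0,\infty)$ if and only if there is no S-wave resonance and $X_2(k)$ has a finite limit. Condition (1.2) is sufficient for this limit to exist. It is also necessary if $V$ has one sign outside a disc.*

Under (1.2) we have $\ln a=\langle\phi,\ln|x|\rangle-\phi(0)$, and therefore
$$\phi(x)=\int\ln\frac{|x-y|}a\,\phi\,d\nu,\qquad \bar\phi(r)=\ln\frac ra+\int\ln^+\frac{|y|}r\,\phi\,d\nu=\ln\frac ra+o(1),\tag{4.7}$$
where $\bar\phi(r)$ is the mean over $|x|=r$. So $a$ is independent of the origin, and it is the zero of the asymptotic zero-energy wave function. This proves the conjecture of [1] in 2D.

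Three central examples show what happens beyond (1.2). In the first two we choose a smooth positive radial $\phi$ and put $V=\Delta\phi/\phi$. At large distances $\phi\,d\nu$ then reduces to $\phi''(\ell)\,d\ell$.

* Let $\phi=\ell+\ell^{-2}\cos\ell$ for large $r$. Then (1.5) holds and (1.2) fails. Up to convergent terms, $X_2$ is $-\int^\infty\ell^{-1}\cos\ell\,J_0^2(ke^\ell)\,d\ell$. This has a limit, since $J_0^2(e^s)-\mathbf 1_{s<0}$ is integrable. So (1.1) holds, although $V$ lies outside the class of [1].
* Let $\phi=\ell+\sum_n2^{-n}\zeta(\ell-2^n)$ for large $r$, where $\zeta\ge0$ is a nonzero smooth bump supported in $(0,1)$. Then (1.5) holds and $\phi-\ln r\to0$. But along $k=\kappa e^{-2^n}$, $X_2$ tends to a constant plus $\int\zeta''(s)J_0^2(\kappa e^s)\,ds$. This depends on $\kappa$, as its expansion at $\kappa=0$ shows. So (1.1) fails although the zero-energy definition gives $a=1$. The two definitions of $a$ are not equivalent under (1.5).
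* Let $V=2/(r\ln r)^2$ for large $r$. The radial solutions there are $\ell^2$ and $\ell^{-1}$, so neither $\phi$ nor $\chi$ exists. The logarithm in (1.5) cannot be replaced by a smaller power.

## V. The full amplitude and the exceptional cases

In this section $\theta$ denotes any quantity that is $O(\epsilon)+o(L^{-2})$, uniformly in the directions. By Sec. IV, in both cases $f/\beta$ is uniformly bounded and $[\rho/\beta]^2=\theta$.

For $u=e^{ik\omega\cdot x}$ we write
$$u=J+Mg+\tilde\rho,\qquad g=\sum_{j\le p}\frac{2i\,\omega\cdot e_j}{k(\Lambda-\ln a_j)}\,\psi_j .$$
By (3.7), $|\tilde\rho|\le C(m+\epsilon)$. By (3.6)–(3.8), the leading terms of $\langle\psi_i,u\rangle$ and $\langle\psi_i,Mg\rangle$ cancel, and $\langle\psi_i,\tilde\rho\rangle=o(k/L)$ for every $i$. Hence $[\tilde\rho]^2=\theta$. Since $\beta J=Mf-\rho$,
$$t(J,u-J)=\langle J,g\rangle+\langle f/\beta,\tilde\rho\rangle-t(\rho/\beta,\tilde\rho)=\theta .$$
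We decompose $u'=e^{-ik\omega'\cdot x}$ in the same way. Then (2.5) gives
$$t(u'-J,u-J)=\langle u'-J,g\rangle+\langle g',\tilde\rho\rangle+t(\tilde\rho',\tilde\rho)=\langle u'-J,g\rangle+\theta .$$
The remaining term is given by (3.7), and $t_0$ by (4.3) or (4.6). The result is as follows.

**Theorem 2.** *Assume (2.1) and $\int|V|\ln^s(2+|x|)\,d^2x<\infty$, where $1\le s\le2$. Then, uniformly in the directions,*
$$T(\omega',\omega)=\frac1{\Lambda-\ln a(k)}+\sum_{j\le p}\frac{2(\omega'\cdot e_j)(\omega\cdot e_j)}{\Lambda-\ln a_j}+o(L^{-s}).$$
*The first term is omitted if there is an S-wave resonance. For $s=2$, $a(k)$ may be replaced by $a$.*

Each P-wave resonance thus contributes as much as the S wave, with a length of its own. Zero-energy bound states do not contribute at this order. Such P-wave terms are known for rapidly decreasing potentials [5, 9].

## VI. The effective range in 2D

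We now suppose that we are in case (a) and that
$$\int|V|\,|x|^2\ln(2+|x|)\,d^2x<\infty .\tag{6.1}$$
Then (1.2) holds, and $(1+|x|^2)\phi\in L^1(\mu)$. Appendix A gives
$$K(x,y)=k^2\big[\tfrac12\Lambda\,x\cdot y+b_k(x,y)\big],\qquad|b_k|\le C(1+|x|^2)(1+|y|^2),\tag{6.2}$$
where $b_k$ tends pointwise to a real kernel $b$ whose symmetric part is
$$F(x-y)-F(x)-F(y)-\tfrac18(|x|^2+|y|^2).\tag{6.3}$$

If $\mathcal N\neq\{0\}$, then $\phi$ is not unique, and we fix it in two steps. First we add a combination of $\psi_1,\dots,\psi_p$ so that $d=d(\phi)$ is orthogonal to all the $e_j$. Then we add an element of $\mathcal E$ so that $\langle\psi,b\star\phi\rangle=0$ for all $\psi\in\mathcal E$. This is possible because, by (6.3), $\langle\psi,b\star\psi\rangle=B(\psi,\psi)$ is positive definite on $\mathcal E$. The second step does not change $d$.

With this choice, (6.2) shows that $\langle\psi_j,\rho\rangle$ is $O(k^2)$ for $j\le p$ and $o(k^2)$ for $j>p$. Since $\rho$ is bounded, (6.2) also shows that $|\rho|/k\le C(1+|x|)$ and that $\rho/k\to0$ pointwise. Thus $[\rho]=o(k)$, and $t(\rho,\rho)=o(k^2)$.

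Next, $\langle\phi J,x\rangle=d+O(k)$. Hence (6.2), (6.3) and dominated convergence give
$$Z=k^2\big[\tfrac12\Lambda|d|^2+B(\phi,\phi)-\tfrac14\langle\phi,|x|^2\rangle+o(1)\big].$$
The other ingredients of (4.6) are $X_1=1+O(k^2)$,
$$\langle\phi,JR\rangle=-\tfrac14k^2\langle\phi,|x|^2\rangle+o(k^2),$$
and the exact relation
$$X_1\,\big(\ln a-\ln a(k)\big)=k^2I(k),\qquad I(k)=\int\frac{1-J_0^2(k|x|)}{k^2}\,\ln\frac{|x|}a\;\phi\,d\nu .$$
We substitute these in (4.6), noting that $k^2I(k)\to0$, and obtain
$$\frac\pi2(\cot\delta-i)=\Big(1+\frac{k^2|d|^2}2\Big)\Big(\ln\frac{ka}2+\gamma-\frac{i\pi}2\Big)+\frac12r_0(k)\,k^2+o(k^2),\tag{6.4}$$
$$r_0(k)=\langle\phi,|x|^2\rangle-2B(\phi,\phi)-|d|^2\ln a-2I(k).\tag{6.5}$$
This has the same form as (2.6).

The imaginary part of (6.4) shows that (1.3), with $r_0$ real, requires $d=0$. Since $\phi$ has charge 1 and the $\psi_j$ have charge 0, this is achieved by moving the origin to the point $d$. Finally, $I(k)$ converges under (1.4) by dominated convergence. If (1.4) fails and $V$ has one sign outside a disc, $|I(k)|\to\infty$ by Fatou's lemma.

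**Theorem 3.** *Assume (2.1) and (6.1), and that there is no S-wave resonance. Then (6.4) holds, and the origin can be chosen so that $d=0$. Formula (1.3) holds with a real constant $r_0$ if and only if $d=0$ and $I(k)$ has a finite limit. Condition (1.4) is sufficient for this limit to exist. It is also necessary if $V$ has one sign outside a disc.*

For example, take $\phi=\ell+r^{-2}\ell^{-2}\cos\ell$ at large $r$. The corresponding central potential violates (1.4), yet it has an effective range, by the argument used for the first example of Sec. IV.

When $d=0$ and (1.4) holds, we recover a formula of Bethe's type [16]. Let $v=\ln(|x|/a)$. Equation (A3), applied to $\phi\nu$ minus a unit mass at the origin, gives $\int(\phi-v)^2\,d^2x=2\pi B(\phi,\phi)$. By (4.7) and Fubini's theorem,
$$\lim_{r\to\infty}\frac1{2\pi}\int_{|x|<r}v(\phi-v)\,d^2x=\tfrac14\langle\phi,|x|^2(v-1)\rangle .$$
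Since $I(k)\to\frac12\langle\phi,|x|^2v\rangle$, (6.5) becomes
$$r_0=\frac1\pi\lim_{r\to\infty}\int_{|x|<r}(v^2-\phi^2)\,d^2x .\tag{6.6}$$
For central $V$ this is the integral of [1]. In the preprint of [1], the term $\frac12r_0k^2$ stands outside the bracket of (1.3). The hard disc, for which (6.6) gives $a^2/2$, confirms that the factor $2/\pi$ is needed.

## VII. Scattering length and effective range in 3D

Let $V\in L^1(\mathbb R^3)$ be real and satisfy (2.1) with $1/|x-y|$ in place of the logarithm. For central $V$, this follows from the condition $\int(r+r^2)|V|\,dr<\infty$ of [1]. We keep the earlier notation, with
$$d\nu=\frac{V\,d^3x}{4\pi},\qquad G=\frac{e^{ik|x|}}{|x|}=\frac1{|x|}+ik+E,\qquad J=\frac{\sin k|x|}{k|x|}.$$
The scattering amplitude is $-T$, and $k\cot\delta=ik-1/t_0$. We have $|E|\le\min(2k,k^2|x|/2)$ and $E/k^2\to-|x|/2$. So the Hilbert–Schmidt norm of $E$ on $L^2(\mu)$ is $o(k)$.

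Let $M_0$ be $M$ at $k=0$. We split $1/|x|$ into a part of small norm and a bounded continuous part, as in Sec. III. This shows that $M_0-1$ is compact, and that the $L^2(\mu)$ solutions of $M_0f=c$ are the continuous solutions of $\Delta f=Vf$ tending to $c$. Let $\mathcal N=\ker M_0$. The proof of (3.5) applies, now with the inequality $n(x)\le n(y)+|x-y|$. Hence, for $\psi,\psi'\in\mathcal N$,
$$\langle\psi,E\star\psi'\rangle=k^2\big[B(\psi,\psi')+o(1)\big],\qquad B(f,g)=-\frac12\iint|x-y|\,f(x)g(y)\,d\nu\,d\nu .$$

Let $\mathcal E\subset\mathcal N$ be the subspace of charge zero. The formula $|x|=\pi^{-2}\int(1-\cos\xi\cdot x)|\xi|^{-4}d^3\xi$ and Plancherel's theorem give $B(\psi,\psi)=\int\psi^2\,d^3x/4\pi$ on $\mathcal E$. Choose a $B$-orthonormal basis $\psi_j$ of $\mathcal E$, with dipoles $d_j$.

By the Fredholm alternative, either there is a resonance $\chi\in\mathcal N$ of charge 1, or there is a $\phi$ with $M_0\phi=1$. In the second case $a=\langle1,\phi\rangle$ does not depend on the choice of $\phi$, and the spherical mean of $\phi$ is $1-a/r+o(1/r)$.

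We have $M\psi_j=E\star\psi_j$ and $M\chi=ik+E\star\chi$. The lemma of Appendix B therefore applies to $M$ itself, with the scale $k$ for each $\psi_j$ and $k^{1/2}$ for $\chi$. It gives (3.10) with
$$[u]=\|u\|+k^{-1/2}|\langle\chi,u\rangle|+k^{-1}\sum_j|\langle\psi_j,u\rangle| .$$

We now use (2.5) with $u=e^{ik\omega\cdot x}$. If there is a resonance, take $f=\chi/(ik)$. Then $\|\rho\|\to0$, and $\langle\psi,\rho\rangle=O(k)$ for all $\psi\in\mathcal N$. Hence
$$T=\frac1{ik}+O(1).\tag{7.1}$$
If there is none, take $f=\phi+(i/k)\sum_j(\omega\cdot d_j)\psi_j$. Again $\|\rho\|\to0$. Since $\langle\psi_j,u\rangle=ik\,\omega\cdot d_j+o(k)$ and $\langle\psi_j,M\phi\rangle=o(k)$, we have $\langle\psi_j,\rho\rangle=o(k)$. Hence
$$T(\omega',\omega)=a+\sum_j(\omega'\cdot d_j)(\omega\cdot d_j)+o(1),\qquad t_0\to a .\tag{7.2}$$

Suppose further that $\int|x|^2d\mu<\infty$. Write $M\phi=\beta J+\rho$, where now $\beta=1+ika$ and $\rho=\beta(1-J)+E\star\phi$. By dominated convergence, $\|\rho\|=o(k)$, and for every bounded $g$,
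$$\langle g,\rho\rangle=k^2\big[\tfrac16\langle g,|x|^2\rangle+B(g,\phi)+o(1)\big].$$
Add to $\phi$ the element of $\mathcal E$ which makes the limit of this bracket vanish for all $g\in\mathcal E$. Then $[\rho]=o(k)$, and (2.5) gives
$$\beta^2t_0=\beta a-k^2\big[\tfrac13\langle\phi,|x|^2\rangle+B(\phi,\phi)\big]+o(k^2).$$
For $a\ne0$ this is
$$k\cot\delta=-\frac1a+\frac12r_0k^2+o(k^2),\qquad r_0=-\frac2{a^2}\Big[\frac13\langle\phi,|x|^2\rangle+B(\phi,\phi)\Big].\tag{7.3}$$

**Theorem 4.** *Let $V$ be a real integrable Kato potential in 3D. Then (7.1) holds if there is a zero-energy resonance, and (7.2) holds otherwise, uniformly in the directions. In the second case, (7.3) holds if $a\neq0$ and $\int|x|^2|V|\,d^3x<\infty$.*

For central $V$ the last condition is $\int r^4|V|\,dr<\infty$, which is known to be necessary when $V$ has one sign at large distances [1, 17].

## VIII. Outlook

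The main result is that, under (1.5) and (2.1) and in the absence of an S-wave resonance, the 2D phase shift is governed by the length $a(k)$ of (1.6). Under (6.1), the next term is governed by the quantity $r_0(k)$ of (6.5). The formulas of [1] follow when these two quantities converge and, for the effective range, the origin is suitably placed. Neither rotational symmetry nor the absence of P-wave resonances and zero-energy bound states is needed.

Our criteria are necessary and sufficient within the classes (1.5) and (6.1), and we make no claim outside them. In particular, we have not found the correction to (1.1) for anisotropic power-law tails which violate (6.1). Since (4.1) is exact, it is a natural starting point for that problem.

## Appendix A: Bounds on the kernels

We use the series of the Bessel functions at 0, and the fact that $J_0$, $H_0^{(1)}$ and their derivatives are $O(s^{-1/2})$ at infinity. They give $|R(x)|\le C\min(1,k^2|x|^2)$ and $R/k^2\to-|x|^2/4$. They also give $E(x)=E_1(k|x|)$, where, with the constant $\Lambda_1=\Lambda-L$,
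$$E_1(s)=-\tfrac14s^2(\Lambda_1-\ln s+1)+O(s^4\ln s),\qquad s\to0.$$
This expansion may be differentiated. For all $s$, $E_1(s)=\ln^+s+O(1)$ and $|E_1'(s)|\le C\min(1,\sqrt s)$. Consequently
$$|E(x-y)-E(x)|\le C\min\big\{k|y|\,(m(x)+m(y)),\ \ln(1+k|y|)\big\}.\tag{A1}$$

**1. Proof of (3.7) and (3.9).** For a solution $f$ of charge zero, (3.4) gives
$$Mf=c+E\star f=c+\int\big[E(x-y)-E(x)\big]f\,d\nu .$$
The first bound in (3.7) follows from (A1) and (3.5). The second follows from $|e^{is}-1-is|\le C|s|\min(1,|s|)$, and the third by averaging over $\omega$. By (A1), $\sup|E\star\chi|\to0$. Also $E\star\chi$ has Lipschitz constant $Ck$. This gives (3.9).

**2. Proof of (3.8).** The function $H=k^{-2}E+\Lambda|x|^2/4$ tends to $F$ pointwise, and $|\nabla H|\le C(1+|x|)w$. For $k|x|\le1$, this bound follows from the expansion of $E_1'$. For $k|x|>1$, it follows from $1/k<|x|$ and $|\Lambda|\le Cw$. Since $H$ is even and $H(0)=0$, the mean value theorem, applied in the smaller of $x$ and $y$, gives
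$$|H(x-y)-H(x)-H(y)|\le C(1+|x|)(1+|y|)\,w(x)w(y).\tag{A2}$$
The charges vanish, so in $\langle\psi,E\star\psi'\rangle$ we may replace $E(x-y)$ by
$$E(x-y)-E(x)-E(y)=k^2\big[\tfrac12\Lambda\,x\cdot y+H(x-y)-H(x)-H(y)\big].$$
Now (3.8), and the convergence of $B$, follow from (A2) and (3.5).

**3. Positivity of $B$.** Let $\tau$ be a real measure with zero mass, zero dipole, and $\int(1+|x|)w\,d|\tau|<\infty$. Let $U(x)=\int\ln|x-y|\,d\tau(y)$. Then
$$\iint\big[F(x-y)-F(x)-F(y)\big]\,d\tau\,d\tau=\frac1{2\pi}\int\frac{|\hat\tau(\xi)|^2}{|\xi|^4}\,d^2\xi=\frac1{2\pi}\int U^2\,d^2x .\tag{A3}$$
To see this, note that by scaling
$$\frac1{2\pi}\int\Big[\cos\xi\cdot x-1+\tfrac12(\xi\cdot x)^2\,\mathbf 1_{|\xi|<1}\Big]\frac{d^2\xi}{|\xi|^4}=F(x)+\text{const}\cdot|x|^2 .$$
In the combination occurring in (A3), the last term drops out because the dipole vanishes, and the bracket becomes
$$\mathrm{Re}\,(e^{i\xi\cdot x}-1)(e^{-i\xi\cdot y}-1)-(\xi\cdot x)(\xi\cdot y)\,\mathbf 1_{|\xi|<1}.$$
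The integral of its modulus against $|\xi|^{-4}$ is at most $C+C|x||y|(w(x)+w(y))$. Fubini's theorem gives the first equality.

The difference between $U$ and the $L^2$ function with Fourier transform $-2\pi\hat\tau/|\xi|^2$ is harmonic. Splitting $\ln=\ln^+-\ln^-$ shows that this difference is the sum of a function tending to zero and an $L^2$ function. It therefore vanishes, and Plancherel's theorem gives the second equality.

**4. The kernel $K$.** Let $P(u,v)=J(u+v)-J(u)J(v)$. Inserting (2.3) in (4.5), we find
$$K=P(x-y,y)\ln\frac{|x-y|}{|y|}+(\Lambda-\ln|y|)J(y)P(x,-y)+J(y)\big[R(x-y)-J(x)R(y)\big].\tag{A4}$$
Now $P(u,v)$ is the mean over $\omega$ of $(e^{ik\omega\cdot u}-1)(e^{ik\omega\cdot v}-1)$, minus $(1-J(u))(1-J(v))$. Thus
$$|P|\le C\min(1,k|u|)\min(1,k|v|),\qquad P=-\tfrac12k^2\,u\cdot v+O\big(k^3|u||v|(|u|+|v|)\big).\tag{A5}$$
For $|u|>2|v|$ we also have
$$|P|\le|J(u+v)-J(u)|+|J(u)|\,|1-J(v)|\le C\,\frac{\min(1,k|v|)}{\sqrt{k|u|}}\le C\sqrt{\frac{|v|}{|u|}} .$$
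Since $P$ is symmetric and bounded, the first term of (A4) is bounded. The second is at most $C|\Lambda_1-\ln s|\,|J_0(s)|\min(1,s)$ with $s=k|y|$, which is bounded. The third is bounded because $R$ is.

Finally, (A4), (A5) and the inequality $|u||v|\,\big|\ln(|u|/|v|)\big|\le|u|^2+|v|^2$ give (6.2), with
$$b=-\tfrac12\,(x-y)\cdot y\,\ln\frac{|x-y|}{|y|}-\tfrac12\,x\cdot y\,\ln|y|-\tfrac14\big(|x-y|^2-|y|^2\big).$$
The symmetric part of $b$ is (6.3). In particular, $K\to0$ pointwise.

## Appendix B: Bound on the amplitude

We use the following form of the Schur complement method. Related inversion schemes appear in [6].

**Lemma.** *Let a Hilbert space carry a bounded symmetric bilinear form $\langle\cdot,\cdot\rangle$. Let $\mathcal M_k$ be bounded operators, symmetric for this form, which converge in norm to $\mathcal M_0$, with $\mathcal M_0-1$ compact. Let vectors $z_j(k)$ converge to a basis of $\ker\mathcal M_0$. Suppose there are scales $\lambda_j(k)>0$ such that $\|\mathcal M_kz_j\|=o(\lambda_j)$ and the matrix $\langle z_i,\mathcal M_kz_j\rangle/(\lambda_i\lambda_j)$ has an invertible limit. Then $\mathcal M_k$ is invertible for small $k$, and*
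$$|\langle u',\mathcal M_k^{-1}u\rangle|\le C\,[u']\,[u],\qquad[u]=\|u\|+\sum_j|\langle z_j,u\rangle|/\lambda_j .$$

*Proof.* Fix a closed complement $Y$ of $\ker\mathcal M_0$. For small $k$, we have $\|y\|\le C\|\mathcal M_ky\|$ on $Y$, and every vector has the form $f=y+\sum_j\alpha_jz_j/\lambda_j$ with $y\in Y$. If $u=\mathcal M_kf$, then $\|y\|\le C\|u\|+o(1)|\alpha|$. Pairing $u$ with each $z_i/\lambda_i$ and using symmetry gives $|\alpha|\le C[u]+o(1)\|y\|$. Therefore $\|y\|+|\alpha|\le C[u]$.

So $\mathcal M_k$ is injective. For small $k$ it is Fredholm of index zero, hence invertible. Lastly, $|\langle u',f\rangle|\le C[u'](\|y\|+|\alpha|)$. ∎

In 2D, $M$ has no limit, so we first remove a term of rank one. We let its range depend on $k$, an idea used for weakly bound states in one dimension in [18]. Put
$$\ell_k=\min(\ell,L),\qquad h=1-\ell_k/\Lambda,\qquad D_k(x,y)=G(x-y)-\Lambda\,h(x)h(y).$$
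Since $E_1(s)=\ln^+s+O(1)$,
$$D_k=\ln^-|x-y|+\ell_k(x)+\ell_k(y)-\ell_k(x-y)-\ell_k(x)\ell_k(y)/\Lambda+O(1).$$
Inequality (3.1) holds for $\ell_k$ too, so $D_k$ obeys (3.2) uniformly in $k$. Also $D_k\to D_0$ pointwise. By (1.5) and dominated convergence, $D_k-D_0\to0$ in Hilbert–Schmidt norm. Likewise, $\ell_k^2/L\le\ell$ gives $\|\ell_k/\Lambda\|=o(L^{-1/2})$. Hence
$$\mathcal M_k(f,\sigma)=\big(f+D_k\star f+\sigma h,\ \langle h,f\rangle-\sigma/\Lambda\big)$$
converges in norm to $\mathcal M_0$ on $L^2(\mu)\oplus\mathbb C$. The equation $\mathcal M_k(f,\sigma)=(u,0)$ is equivalent to $Mf=u$ together with $\sigma=\Lambda\langle h,f\rangle$.

For each $\psi_j$, take $z_j=(\psi_j,-\langle\ell_k,\psi_j\rangle)$. Then $\mathcal M_kz_j=(M\psi_j,0)$, which has norm $o(k)$ by (3.7). We choose the scales $\lambda_j=kL^{1/2}$ for $j\le p$ and $\lambda_j=k$ for $j>p$.

In case (b), we also take $z_0=(\chi,-\langle\ell_k,\chi\rangle-\beta)$, with $\beta=(M\chi)(0)$ and $\lambda_0=L^{-1/2}$. Then
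$$\mathcal M_kz_0=\big(M\chi-\beta+\beta\ell_k/\Lambda,\ \beta/\Lambda\big),\qquad\langle z_0,\mathcal M_kz_0\rangle=\langle\chi,M\chi-\beta\rangle-\beta^2/\Lambda .$$
By (3.9), the first has norm $o(L^{-1/2})$ and the second is $-(1+o(1))/L$. The cross terms $\langle\chi,M\psi_j\rangle$ are $O(k\epsilon)=o(k/L)$.

By (3.4), these vectors converge to a basis of $\ker\mathcal M_0$. By (3.6) and (3.8), the scaled matrix tends to a diagonal one, with entry $-1$ for $\chi$, $\frac12$ for $1\le j\le p$, and $1$ for $j>p$. The lemma now gives the invertibility of $M$ and the bound (3.10).
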